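\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{settW}{Setting [W]}
\newtheorem*{settP}{Setting [P$_k$]}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\bar{\iota}}
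\newcommand{\Real}{\mathrm{Re}}

\begin{document}

\begin{abstract}
We study the Euler--Poincar\'e identity, which relates the value at $-1$ of a double-coset zeta function to the Euler--Poincar\'e characteristic, for unimodular groups acting on trees. For weakly locally $\infty$-transitive actions we prove it over every finite quotient graph, removing a hypothesis on cycles from a theorem of B.~Marchionna. For (P)-closed actions we prove it for all compact open subgroups whenever a mutual information form on the cycle space of the quotient is non-degenerate, in particular when the quotient is a tree. Over every other finite graph we construct a (P)-closed counterexample. We also show that the zeta functions of (P$_k$)-closed groups are rational for all $k$ and all compact open subgroups, and we exhibit a convergent double-coset zeta function with no meromorphic continuation to $\C$.
\end{abstract}

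\title[The Euler--Poincar\'e identity for groups acting on trees]{The Euler--Poincar\'e identity\\ for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection*{Background and motivation}
Let $G$ be a totally disconnected locally compact (= t.d.l.c.) group with compact open subgroups $H$ and $K$, and let $a_n$ count the double cosets $HgK$ with $|HgK/K|=n$. The triple $(G,H,K)$ has the \emph{double-coset property} if every $a_n$ is finite, and \emph{polynomial double-coset growth} if $a_n$ is bounded by a polynomial in $n$. In the latter case
\[
\zeta_{G,H,K}(s)=\sum_{n\geq 1}a_nn^{-s}
\]
converges in a half-plane. For $H=K$ this function was introduced by I.~Castellano, G.~Chinello and T.~Weigel~\cite{ccw}. They also attach to suitable unimodular groups an Euler--Poincar\'e characteristic $\widetilde\chi_G=\chi(G,\mu_K)\cdot\mu_K$, where $\mu_K$ is the Haar measure giving $K$ mass one. In several families of examples they found that the zeta function is meromorphic on $\C$ and satisfies, with $H=K$, the \emph{Euler--Poincar\'e identity}
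\begin{equation}\label{eq:EP}
\zeta_{G,H,K}(-1)=\chi(G,\mu_K)^{-1}.
\end{equation}
They asked for which groups and subgroups these two phenomena occur \cite[Question~G]{ccw}.

B.~Marchionna~\cite{mar} took up this question for weakly locally $\infty$-transitive and for (P)-closed actions on trees, with $H$ and $K$ stabilisers of vertices or edges. She characterised convergence and obtained meromorphic continuation from determinant formulae \cite[Theorems~A and~B]{mar}. Her results on~\eqref{eq:EP}, namely \cite[Theorem~E and Corollary~F]{mar}, rest on cutting the quotient graph at vertices and edges, and assume that it has no cycles of length $\geq2$. The natural statement to aim for is that this assumption can be dropped. We prove it for the first class of actions and disprove it for the second.

\begin{conv}\label{conv}
An \emph{action} $(G,T)$ is a continuous action of a t.d.l.c.\ group on an infinite, locally finite tree without leaves. It is assumed to have no edge inversions, compact open stabilisers, and finite quotient graph $\Gamma=G\backslash T$. Loops count as cycles. The classes of actions named below are recalled in Section~\ref{sus:classes}.
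\end{conv}

\subsection*{Convergence and rationality}
Our first result extends the (P)-closed case of \cite[Theorems~A and~B]{mar} from $k=1$ to all $k$, and from stabilisers to all compact open subgroups.

\begin{thmA}
Let $(G,T)$ be (P$_k$)-closed for some $k\geq1$, and let $H,K\leq G$ be compact open subgroups. The following are equivalent:
\begin{itemize}
\item[(i)] $(G,H,K)$ has the double-coset property;
\item[(ii)] $(G,H,K)$ has polynomial double-coset growth;
\item[(iii)] no end of $T$ has an open stabiliser.
\end{itemize}
If they hold, then $\zeta_{G,H,K}(s)$ is a rational function over $\mathbb{Q}$ in the variables $p^{-s}$, for finitely many primes $p$.
\end{thmA}

The equivalence of (i) and (iii) holds for every action (cf.~Lemma~\ref{lem:dcp}), so we simply say that $G$ has the double-coset property.

\subsection*{The behaviour at $s=-1$}
For edges $x,y$ of $T$ with common origin $v$, put
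\begin{equation}\label{eq:iota}
\iota(x,y)=\log\frac{|G_v\cdot y|}{|G_x\cdot y|}=-\log\mu_{G_v}(G_xG_y)\geq0.
\end{equation}
This is the mutual information of $gx$ and $gy$ for a random $g\in G_v$. These numbers define a symmetric bilinear form on the cycle space of $\Gamma$, which we call the \emph{information form} (cf.~Definition~\ref{defn:B}).

\begin{thmB}
Let $(G,T)$ be an action of a unimodular group with the double-coset property. Then $\zeta_{G,H,K}$ is holomorphic at $-1$ and satisfies~\eqref{eq:EP} in each of the following cases:
\begin{itemize}
\item[(i)] $(G,T)$ is weakly locally $\infty$-transitive, and $H,K$ are stabilisers of vertices or edges;
\item[(ii)] $(G,T)$ is (P)-closed with non-degenerate information form, and $H,K$ are arbitrary compact open subgroups.
\end{itemize}
The form is non-degenerate if $\Gamma$ is a tree. It is also non-degenerate if $G_v=G_xG_y$ whenever $x,y$ are edges with origin $v$ lying in different orbits.
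\end{thmB}

Marchionna defines a zeta function $\caZ_{\Gamma,u\to u}$ and a characteristic $\chi(\Gamma,u)$ for edge-weighted graphs. In these terms, part~(i) gives \cite[Theorem~E]{mar} with no restriction on cycles.

\begin{corC}
Let $\Gamma$ be a finite connected graph with at least one edge. Let $\omega\colon E\Gamma\to\Z_{\geq2}$ be a unimodular edge weight with $\max\{\omega(a),\omega(\bar a)\}\geq3$ for all $a\in E\Gamma$. Then $\caZ_{\Gamma,u\to u}(-1)^{-1}=\chi(\Gamma,u)$ for every vertex or edge $u$ of $\Gamma$.
\end{corC}

\subsection*{The limits of the identity}
For (P)-closed actions a single cycle can destroy the identity.

\begin{thmD}
Let $\Gamma$ be a finite connected graph that is not a tree. There is a (P)-closed action $(G,T)$ with quotient $\Gamma$, with $G$ unimodular and of polynomial double-coset growth, such that~\eqref{eq:EP} fails for $H=K=G_w$, for every vertex $w$ of $T$.
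\end{thmD}

Here failure means a pole at $-1$ or a different finite value. By Theorems~B and~D, the identity holds for all unimodular (P)-closed groups with the double-coset property and quotient $\Gamma$ \emph{if and only if $\Gamma$ is a tree}.

Taking for $\Gamma$ a single loop, Theorem~D contradicts the (P)-closed case of \cite[Corollary~F]{mar}, where loops are allowed. The reduction in \cite[\S7.2]{mar} compares two determinant formulae through their entries at $s=-1$. When $\Gamma$ has a cycle the denominators vanish there (cf.~Lemma~\ref{lem:S}(ii)), so these entries need not determine the value. Theorem~B confirms that corollary for weakly locally $\infty$-transitive actions, and for (P)-closed actions when $\Gamma$ has no loops.

Finally, one can neither replace (P) by (P$_2$) in Theorem~B(ii), nor allow all compact open subgroups in Theorem~B(i).

\begin{thmE}
There are unimodular closed groups $G\leq\Aut(T)$ of polynomial double-coset growth of each of the following kinds.
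\begin{itemize}
\item[(i)] $(G,T)$ is (P$_2$)-closed, $\Gamma$ is a path of length two, and~\eqref{eq:EP} fails when $H=K$ is a suitable vertex stabiliser.
\item[(ii)] $(G,T)$ is weakly locally $\infty$-transitive, and $\zeta_{G,K,K}$ has no meromorphic continuation to $\C$ for some subgroup $K$ of index two in a vertex stabiliser.
\end{itemize}
\end{thmE}

\subsection*{Related work}
Summing over cosets and using a weighted non-backtracking operator are taken from~\cite{mar}. The link between the eigenvalue $1$ of such an operator and the cycles of the graph is familiar from the Ihara zeta function \cite{bass,hash}. Poincar\'e series taking the value $1/\chi$ at $0$ occur in the work of N.~V.~Dang and G.~Rivi\`ere on surfaces~\cite{dr}, of N.~Anantharaman on finite graphs (as reported in~\cite{dm}), and of N.-B.~Dang and V.~Mehmeti on Schottky groups~\cite{dm}. For growth series of discrete groups, counterexamples to the analogous identity are due to W.~Parry~\cite{parry}. Theorem~D exploits the fact that mutual information matrices can be indefinite, shown by S.~K.~Jakobsen~\cite{jak}.

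\subsection*{Structure of the paper}
Section~\ref{s:prel} fixes the notation. In Section~\ref{s:rat} we compute double-coset sizes with a finite automaton and prove Theorem~A. Section~\ref{s:euler} contains the proofs of Theorem~B and Corollary~C, and a criterion for the failure of~\eqref{eq:EP}. Theorems~D and~E are proved in Section~\ref{s:ex}.

\section{Notation and preliminaries}\label{s:prel}

\subsection{Generalities}
Graphs are as in~\cite{serre}: an edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reverse $\bar e\neq e$. We write $\pi\colon T\to\Gamma$ for the quotient map, $G_X$ for the pointwise stabiliser of $X\subseteq T$, and $\omega(\pi(e))=[G_{o(e)}:G_e]$. Functions on $\Gamma$ are identified with $G$-invariant functions on $T$.

Throughout the paper we put $z=-s-1$. The double coset $HgK$ consists of $[H:H\cap gKg^{-1}]$ cosets of $K$, so as in \cite[\S5.1]{mar} we have
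\begin{equation}\label{eq:coset}
\zeta_{G,H,K}(s)=\sum_{gK\in G/K}[H:H\cap gKg^{-1}]^{z}.
\end{equation}

\subsection{Two classes of actions}\label{sus:classes}
An action is \emph{weakly locally $\infty$-transitive} \cite[\S3.5]{mar} if any two geodesics with the same initial vertex $v$ and the same image in $\Gamma$ lie in one $G_v$-orbit.

It is \emph{(P$_k$)-closed}~\cite{bew} if $G\leq\Aut(T)$ and $G$ contains every automorphism which agrees, on each ball of radius $k$, with some element of $G$. For $k=1$ one says \emph{(P)-closed}.

Suppose that $(G,T)$ is (P$_k$)-closed. For an edge $e$, let $N_e$ be the pointwise stabiliser of the vertices at distance at most $k-1$ from an endpoint of $e$. It is an open normal subgroup of $G_e$, and equals $G_e$ if $k=1$. The edge $e$ cuts $T$ into two half-trees. Let $D_e\leq N_e$ consist of the elements fixing pointwise the half-tree that contains $o(e)$. If $g\in N_e$, the automorphism equal to $g$ on one half-tree and to the identity on the other agrees on each ball of radius $k$ with $g$ or with the identity. Hence
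\begin{equation}\label{eq:indep}
N_e=D_eD_{\bar e}.
\end{equation}

\begin{lem}\label{lem:markov}
Let $(G,T)$ be weakly locally $\infty$-transitive or (P)-closed. For every geodesic $(e_1,\dots,e_{i+1})$,
\[
[G_{(e_1,\dots,e_i)}:G_{(e_1,\dots,e_{i+1})}]=[G_{e_i}:G_{e_i}\cap G_{e_{i+1}}].
\]
\end{lem}

\begin{proof}
We must show that $G_{(e_1,\dots,e_i)}\cdot e_{i+1}=G_{e_i}\cdot e_{i+1}$. In the first case, both orbits consist of all lifts of $\pi(e_{i+1})$ with origin $t(e_i)$ other than $\bar e_i$. In the second case use~\eqref{eq:indep}, noting that $D_{e_i}$ fixes $e_1,\dots,e_i$ and $D_{\bar e_i}$ fixes $e_{i+1}$.
\end{proof}

\subsection{The double-coset property}

\begin{lem}\label{lem:dcp}
Let $(G,T)$ be an action and $H,K$ compact open subgroups. Then $(G,H,K)$ has the double-coset property if and only if no end has an open stabiliser. For the actions of Lemma~\ref{lem:markov}, this holds if and only if there is no ray $(e_i)$ with $G_{e_i}\leq G_{e_{i+1}}$ for all $i$.
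\end{lem}

\begin{proof}
Choose vertices $v,w$ with $H\leq G_v$ and $K\leq G_w$. The numbers $[H:H\cap gKg^{-1}]$ and $|G_v\cdot gw|$ differ by a bounded factor. So do the sizes of the $G_v$-orbits of adjacent vertices, and every vertex is at bounded distance from $G\cdot w$. Thus the double-coset property holds precisely when all the sets $T_n=\{x\in VT:|G_v\cdot x|\leq n\}$ are finite.

Orbit sizes do not decrease along geodesics from $v$, so $T_n$ spans a subtree containing $v$. By K\"onig's lemma, some $T_n$ is infinite if and only if some end has a finite $G_v$-orbit, that is, an open stabiliser. In the situation of Lemma~\ref{lem:markov}, orbit sizes are bounded along a ray $(e_i)$ if and only if $G_{e_i}\leq G_{e_{i+1}}$ for all large $i$.
\end{proof}

\subsection{The Euler--Poincar\'e characteristic}
Let $G$ be unimodular with Haar measure $\mu$. Then $m(x)=\mu(G_x)^{-1}$ is a well-defined function on the vertices and edges of $\Gamma$, and $m(a)=m(\bar a)=\omega(a)m(o(a))$ for $a\in E\Gamma$. By \cite[Corollary~C]{ccw},
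\begin{equation}\label{eq:chi}
\chi(G,\mu)=\sum_{c\in V\Gamma}m(c)-\frac12\sum_{a\in E\Gamma}m(a)=\sum_{c\in V\Gamma}m(c)\Big(1-\frac{\deg c}{2}\Big),
\end{equation}
where $\deg c\geq 2$ is the degree in $T$ of a lift of $c$. If $G$ has the double-coset property, then $T$ is not a line by Lemma~\ref{lem:dcp}, and so $\chi(G,\mu)<0$.

\section{Convergence and rationality}\label{s:rat}

We treat two settings at once. In both, $v$ and $w$ are vertices with $H\leq G_v$ and $K\leq G_w$.

\begin{settW}
The action is weakly locally $\infty$-transitive, $H$ is the stabiliser of $v$ or of an edge at $v$, and $K$ is the stabiliser of $w$ or of an edge at $w$. We put $N_e=G_e$ and $R=1$.
\end{settW}

\begin{settP}
The action is (P$_k$)-closed and $H,K$ are compact open. We fix $R\geq1$ such that $H$ and $K$ contain the pointwise stabilisers of the balls of radius $R-1$ around $v$ and $w$, respectively.
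\end{settP}

\begin{lem}\label{lem:factor}
Let $g\in G$, let $(e_1,\dots,e_n)$ be the geodesic from $v$ to $gw$, and assume $n\geq2R-1$. Put $K'=gKg^{-1}$, $j=n+1-R$, $H_i=H\cap G_{e_i}$ and $L_i=H_iN_{e_i}$. Then $L_{i+1}=(L_i\cap G_{e_{i+1}})N_{e_{i+1}}$ for $R\leq i<j$, and
\[
[H:H\cap K']=[H:H_R]\cdot\prod_{i=R}^{j-1}[L_i:L_i\cap G_{e_{i+1}}]\cdot[L_j:L_j\cap K'].
\]
\end{lem}

\begin{proof}
We have $H\geq H_R\geq\dots\geq H_j\geq H\cap K'$, and we compute the successive indices. In Setting~[W], $L_i=G_{e_i}$ and $H_i$ is the pointwise stabiliser of a geodesic ending with $e_i$. Moreover, either $G_{e_n}\leq K'$, or $K'$ is the stabiliser of an edge prolonging $(e_1,\dots,e_n)$. So Lemma~\ref{lem:markov} gives the claim.

In Setting~[P$_k$], the choice of $R$ gives $D_{e_i}\leq H_i$ for $i\geq R$, and $D_{\bar e_j}\leq K'$. Hence $L_i=H_iD_{\bar e_i}$ by~\eqref{eq:indep}. If $M$ is any subgroup containing $D_{\bar e_i}$, it follows that
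\[
L_i\cap M=(H_i\cap M)D_{\bar e_i}\quad\text{and}\quad[L_i:L_i\cap M]=[H_i:H_i\cap M].
\]
For $i<j$ we have $D_{\bar e_i}\leq N_{e_{i+1}}$, and we take $M=G_{e_{i+1}}$. This gives the recursion and the middle factors. For $i=j$ we take $M=K'$.
\end{proof}

A \emph{state} is a pair $(e,L)$, where $e\in ET$ and $L$ is a subgroup with $N_e\leq L\leq G_e$. The group $G$ has finitely many orbits on states. Whenever $(e,e')$ is a geodesic, there is a \emph{transition} from $(e,L)$ to $(e',(L\cap G_{e'})N_{e'})$, of \emph{weight} $[L:L\cap G_{e'}]$. On the finite-dimensional space of $G$-invariant functions on states, define an operator $E_z$, a linear form $\ell_z$ and a vector $u_z$ by
\begin{align*}
(E_zf)(e,L)&=\sum_{e'}[L:L\cap G_{e'}]^z\,f\big(e',(L\cap G_{e'})N_{e'}\big),\\
\ell_z(f)&=\sum_{(e_1,\dots,e_R)}[H:H\cap G_{e_R}]^z\,f\big(e_R,(H\cap G_{e_R})N_{e_R}\big),\\
u_z(e,L)&=\sum_{gK}[L:L\cap gKg^{-1}]^z.
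\end{align*}
The first sum is over the edges $e'$ such that $(e,e')$ is a geodesic, and the second is over the geodesics of length $R$ from $v$. The third is over the cosets $gK$ for which the geodesic from $o(e)$ to $gw$ has length $R$ and begins with $e$. Finally, let $P(z)$ be the finite part of~\eqref{eq:coset} with $d(v,gw)\leq2R-2$.

\begin{prop}\label{prop:formula}
Assume Setting~\emph{[W]} or~\emph{[P$_k$]}, and that no end has an open stabiliser. Then~\eqref{eq:coset} converges when $\Real\,s$ is large, and
\begin{equation}\label{eq:formula}
\zeta_{G,H,K}(s)=P(z)+\ell_z\big((1-E_z)^{-1}u_z\big).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:factor}, the cosets with $d(v,gw)=n\geq2R-1$ contribute $\ell_z(E_z^{n-2R+1}u_z)$ to~\eqref{eq:coset}. It remains to see that $\sum_nE_z^n$ converges when $\Real\,z$ is very negative.

Let $d$ be the number of orbits of states, and suppose that $d$ consecutive transitions have weight $1$. Two of the states visited lie in the same orbit. Translating the segment between them repeatedly, we get an infinite sequence of states $(e_i,L_i)$ joined by transitions of weight $1$. Then $L_i\leq L_{i+1}$ for all $i$, so the open subgroup $L_1$ fixes the ray $(e_i)$, a contradiction.

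Thus among any $d$ consecutive transitions one has weight at least $2$. If $M$ is the maximal degree of $T$ and $\Real\,z\leq0$, the operator norm of $E_z^d$ for the supremum norm is therefore at most $M^d2^{\Real\,z}$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The implication (ii)$\Rightarrow$(i) is trivial, (i)$\Rightarrow$(iii) is in Lemma~\ref{lem:dcp}, and (iii)$\Rightarrow$(ii) follows from Proposition~\ref{prop:formula}. The function $P$ and the entries of $E_z,\ell_z,u_z$ are finite sums of terms $n^z=n^{-1}n^{-s}$ with $n\in\Z_{\geq1}$. So~\eqref{eq:formula} gives rationality.
\end{proof}

\section{The behaviour at $s=-1$}\label{s:euler}

In this section $G$ is unimodular and has the double-coset property, and we assume Setting~[W] or~[P$_1$]. We write $\chi=\chi(G,\mu)<0$. Since $N_e=G_e$, states are just edges. By~\eqref{eq:formula} the zeta function is meromorphic, so it suffices to study its limit as $z\to0$ through real values. We therefore take $z$ real and work in $\R^{E\Gamma}$.

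\subsection{The information form}
For $f,g\in\R^{E\Gamma}$, an edge $x$ and a vertex $c$ of $T$, put
\[
Jf(x)=f(\bar x),\quad\sigma f(c)=\sum_{o(y)=c}f(y),\quad\langle f,g\rangle_z=\sum_{a\in E\Gamma}m(a)^{1+z}f(a)g(a).
\]
Let $V^*\subseteq VT$ be a set of representatives for the $G$-orbits. As $m(a)=\omega(a)m(o(a))$, we have
\begin{equation}\label{eq:unfold}
\langle f,g\rangle_z=\sum_{c\in V^*}m(c)\sum_{o(x)=c}m(x)^zf(x)g(x).
\end{equation}
Let $\delta_w$ be the indicator function of $G\cdot w\subseteq VT$, and put $\one_w(x)=\delta_w(o(x))$ for $x\in ET$.

\begin{defn}\label{defn:B}
Let $\caH=\{h\in\R^{E\Gamma}:Jh=-h,\ \sigma h=0\}$. The map $h\mapsto mh$ identifies $\caH$ with the space of flows on $\Gamma$, that is, with $H_1(\Gamma,\R)$. With $\iota$ as in~\eqref{eq:iota}, define the symmetric bilinear form
\[
B(f,g)=\sum_{c\in V^*}m(c)\sum_{o(x)=o(y)=c}\iota(x,y)f(x)g(y)
\]
on $\R^{E\Gamma}$. The \emph{information form} is the restriction of $B$ to $\caH$.
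\end{defn}

It is convenient to replace $1-E_z$ by $S_z=J(1-E_z)$. Explicitly,
\begin{equation}\label{eq:S}
S_zf(x)=f(x)+f(\bar x)-\sum_{o(y)=o(x)}|G_x\cdot y|^zf(y),
\end{equation}
where the sum includes $y=x$. We denote by $S_0'$ the derivative of $S_z$ at $z=0$.

\begin{lem}\label{lem:S}
\begin{itemize}
\item[(i)] $S_z$ is self-adjoint for $\langle\cdot,\cdot\rangle_z$.
\item[(ii)] $\ker S_0=\caH$.
\item[(iii)] There is $f_w$ with $S_0f_w=\one_w$, and it satisfies $\sigma f_w=m(w)/\chi-\delta_w$.
\item[(iv)] $\langle h,S_0'g\rangle_0=B(h,g)$ for all $h\in\caH$ and $g\in\R^{E\Gamma}$.
\end{itemize}
\end{lem}

\begin{proof}
The operator $J$ is self-adjoint because $m(a)=m(\bar a)$. Moreover $m(x)^z|G_x\cdot y|^z=\mu(G_x\cap G_y)^{-z}$ is symmetric in $x$ and $y$. Now (i) follows from~\eqref{eq:unfold} and~\eqref{eq:S}.

Suppose that $S_0f=\theta\one_w$ with $\theta\in\R$. This says that
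\[
f(x)+f(\bar x)=(\sigma f+\theta\delta_w)(o(x))\qquad\text{for all }x\in ET.
\]
The left side is unchanged when $x$ is reversed. As $T$ is connected, both sides equal a constant $\kappa$. By~\eqref{eq:unfold},
\[
\frac\kappa2\sum_{a\in E\Gamma}m(a)=\sum_{a\in E\Gamma}m(a)f(a)=\sum_{c\in V\Gamma}m(c)\sigma f(c)=\kappa\sum_{c\in V\Gamma}m(c)-\theta m(w).
\]
Hence $\kappa=\theta m(w)/\chi$. For $\theta=0$ we get $\ker S_0\subseteq\caH$, and the reverse inclusion is clear. Since $\langle\one_w,h\rangle_0=m(w)\sigma h(w)=0$ for $h\in\caH$, the function $\one_w$ lies in the image of the self-adjoint operator $S_0$. The case $\theta=1$ now gives~(iii).

Finally, for $o(x)=c$ we have
\[
S_0'g(x)=\sum_{o(y)=c}\big(\iota(x,y)-\log|G_c\cdot y|\big)g(y).
\]
The terms $\log|G_c\cdot y|$ do not depend on $x$, so they disappear when paired with a function $h$ satisfying $\sigma h=0$. This proves~(iv).
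\end{proof}

\subsection{The non-degenerate case}

\begin{thm}\label{thm:nondeg}
If the information form is non-degenerate, then $\zeta_{G,H,K}$ is holomorphic at $-1$, with value $\chi(G,\mu_K)^{-1}$.
\end{thm}

\begin{proof}
At $z=0$ all weights disappear and we are counting geodesics. Write $\sigma_v(f)=\sigma f(v)$ and $\nu=[G_w:K]$. Since $J\one_w=(1-E_0)f_w$, we have
\[
\ell_0=\sigma_v\circ E_0^{R-1},\qquad u_0=\nu E_0^{R-1}J\one_w=(1-E_0)f,\quad\text{where }f=\nu E_0^{R-1}f_w.
\]
In particular $\ell_0$ vanishes on $\caH$, because $E_0$ is the identity on $\caH$.

Let $\Pi$ be the $\langle\cdot,\cdot\rangle_0$-orthogonal projection onto $\caH$, and let $C_z=(1-\Pi)+z^{-1}\Pi$. As $S_0\Pi=0$, the operator $S_zC_z$ is analytic at $0$, with value $S_0(1-\Pi)+S_0'\Pi$. We claim that this value is invertible. Indeed, suppose that $S_0g+S_0'h=0$ with $g\in\caH^\perp$ and $h\in\caH$. Pairing with $\caH$ and using Lemma~\ref{lem:S} gives $B(\caH,h)=0$. So $h=0$, and then $g=0$.

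The form $\ell_zC_z$ is bounded near $0$ because $\ell_0\Pi=0$. Hence so is
\[
\ell_z(1-E_z)^{-1}=\ell_zC_z(S_zC_z)^{-1}J.
\]
Since $u_z-(1-E_z)f\to0$, we obtain
\[
\ell_z(1-E_z)^{-1}u_z=\ell_z(f)+\ell_z(1-E_z)^{-1}\big(u_z-(1-E_z)f\big)\longrightarrow\nu\,\sigma_v(E_0^{2R-2}f_w).
\]
On the other hand, counting the points of $G\cdot w$ at each distance $n\leq2R-2$ from $v$ gives
\begin{align*}
P(0)&=\nu\Big(\delta_w(v)+\sum_{n=1}^{2R-2}\sigma_v\big(E_0^{n-1}(1-E_0)f_w\big)\Big)\\
&=\nu\big(\delta_w(v)+\sigma_v(f_w)-\sigma_v(E_0^{2R-2}f_w)\big).
\end{align*}
By~\eqref{eq:formula} and Lemma~\ref{lem:S}(iii), the zeta function tends to $\nu\,m(w)/\chi=(\mu(K)\chi)^{-1}$, which is $\chi(G,\mu_K)^{-1}$.
\end{proof}

\begin{prop}\label{prop:pos}
Suppose that $G_c=G_xG_y$ whenever $x,y$ are edges with origin $c$ and $\pi(x)\neq\pi(y)$. Then the information form is positive definite.
\end{prop}

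\begin{proof}
By hypothesis $\iota(x,y)=0$ if $\pi(x)\neq\pi(y)$. If $\pi(x)=\pi(y)=a$, then $\iota(x,y)\geq0$ and $\iota(x,x)=\log\omega(a)$. Therefore
\[
B(h,h)\geq\sum_{a\in E\Gamma}m(a)h(a)^2\log\omega(a).
\]
If $h\in\caH$ and $B(h,h)=0$, then $h$ is supported on the edges with $\omega(a)=\omega(\bar a)=1$. A cycle of such edges would lift to a ray whose edges all have the same stabiliser, contrary to Lemma~\ref{lem:dcp}. So the flow $mh$ is supported on a forest, and it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Part~(ii) is Theorem~\ref{thm:nondeg}. If $\Gamma$ is a tree then $\caH=0$, and the other sufficient condition is Proposition~\ref{prop:pos}.

For~(i), let $x,y$ have origin $c$ and $\pi(x)\neq\pi(y)$. The paths $(\bar x,y')$ with $y'\in G_c\cdot y$ are geodesics with the same image in $\Gamma$. So $G_x$ is transitive on $G_c\cdot y$, that is, $G_c=G_xG_y$. Now Proposition~\ref{prop:pos} and Theorem~\ref{thm:nondeg} apply.
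\end{proof}

\begin{proof}[Proof of Corollary~C]
Let $G$ be the group of deck transformations of the universal cover $T$ of $(\Gamma,\omega)$, and let $x\in T$ lift $u$. By \cite[\S3.5, \S5.3, \S5.4]{mar}, the action is weakly locally $\infty$-transitive, it has the double-coset property, and $\caZ_{\Gamma,u\to u}=\zeta_{G,G_x,G_x}$. By the definitions in \cite[\S7.1]{mar}, $G$ is unimodular and $\chi(\Gamma,u)=\chi(G,\mu_{G_x})$. Apply Theorem~B(i).
\end{proof}

\subsection{A criterion for failure}

\begin{prop}\label{prop:fail}
Suppose that the radical of the information form is a line $\R r$, and that $B(r,f_w)\neq0$. Then~\eqref{eq:EP} fails for $H=K=G_w$.
\end{prop}

\begin{proof}
Take $\mu=\mu_{G_w}$, $v=w$ and $R=1$. Then $P=1$, $\ell_z=\langle\one_w,\cdot\rangle_z$ and $u_z=J\one_w$. So~\eqref{eq:formula} reads $\zeta_{G,G_w,G_w}(s)=1+\langle\one_w,S_z^{-1}\one_w\rangle_z$. Put $\rho_z=z^{-1}(S_z-S_0)f_w$, so that $\one_w=S_zf_w-z\rho_z$. By self-adjointness,
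\[
\zeta_{G,G_w,G_w}(s)=1+\langle S_zf_w,f_w\rangle_z-2z\langle\rho_z,f_w\rangle_z+z^2\langle\rho_z,S_z^{-1}\rho_z\rangle_z.
\]
The sum of the first three terms tends to $1+\sigma f_w(w)=1/\chi$. We show that the last term stays away from $0$.

Consider the symmetric form $Q_z(f,g)=\langle f,S_zg\rangle_z$. It is non-degenerate for small $z\neq0$, since $\det S_z$ is analytic and not identically zero. For $h,h'\in\caH$, Lemma~\ref{lem:S} gives
\[
Q_z(\cdot,h)=O(z),\qquad Q_z(h',h)=zB(h',h)+O(z^2).
\]
Write $\caH=\R r\oplus\caH'$ and $\caU=\caH'\oplus\caH^\perp$, the orthogonal complement being taken for $\langle\cdot,\cdot\rangle_0$. The matrix of $Q_z$ on $\caU$ and the vector representing $Q_z(\cdot,r)$ on $\caU$ have the block forms
\[
A_z=\begin{pmatrix}zB'+O(z^2)&O(z)\\O(z)&Q'+O(z)\end{pmatrix},\qquad b_z=\begin{pmatrix}O(z^2)\\O(z)\end{pmatrix},
\]
with $B'$ and $Q'$ invertible. Dividing the first block row of $A_z$ by $z$ yields a matrix with an invertible limit. Hence $A_z^{-1}=O(z^{-1})$ and $y_z:=A_z^{-1}b_z=O(z)$.

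The vector $r_z=r-y_z$ is $Q_z$-orthogonal to $\caU$, and
\[
\lambda(z):=Q_z(r_z,r_z)=Q_z(r,r)-Q_z(r,y_z)=O(z^2).
\]
Inverting $Q_z$ along the decomposition $\R r_z\oplus\caU$, we find
\[
z^2\langle\rho_z,S_z^{-1}\rho_z\rangle_z=\frac{z^2}{\lambda(z)}\langle\rho_z,r_z\rangle_z^2+O(z).
\]
Here $|z^2/\lambda(z)|$ is bounded below by a positive constant, and $\langle\rho_z,r_z\rangle_z$ tends to $\langle S_0'f_w,r\rangle_0=B(r,f_w)\neq0$.
\end{proof}

\section{Counterexamples}\label{s:ex}

\subsection{A finite permutation group}
Let a finite group $F$ act on a finite set. As in~\eqref{eq:iota}, put $\iota(x,y)=\log(|F\cdot y|/|F_x\cdot y|)$. For orbits $X$ and $Y$, let $\bi(X,Y)$ be the average of $\iota$ over $X\times Y$. For the natural action of $\Sym(d)$ this average is
\[
\theta_d=\log d-\frac{d-1}{d}\log(d-1),\qquad\text{and we note that}\quad3\theta_3+4\theta_4=6\log2.
\]
Call the action \emph{separating} if $F_x$ moves $y$ whenever $x\neq y$.

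To \emph{inflate} an orbit $X$ by $d\geq3$ is to replace $X$ by $X\times\{1,\dots,d\}$ and $F$ by $\Sym(d)^X\rtimes F$, the base group acting trivially on the other orbits. This has two effects.
\begin{itemize}
\item[(I1)] Each point of the new orbit is moved by the stabiliser of any other point.
\item[(I2)] The number $\bi(X,X)$ increases by $\theta_d/|X|$, and the other values of $\bi$ do not change.
\end{itemize}
The base group already witnesses~(I1). For~(I2), observe that the value of $\iota$ on a pair equals its value on the projected pair, unless both points lie over the same $x\in X$. On such pairs it exceeds $\iota(x,x)$ by $\theta_d$ on average.

\begin{lem}\label{lem:gadget}
There is a finite group $F$ with a separating action having two orbits $X,Y$ of equal size, such that
\[
\bi(X,X)-\bi(X,Y)=\bi(X,Y)-\bi(Y,Y)=12\log2.
\]
\end{lem}

\begin{proof}
For an action with two orbits $X,Y$, set
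\[
q=\bi(X,X)+\bi(Y,Y)-2\bi(X,Y),\qquad p=\bi(X,X)-\bi(Y,Y).
\]
We need $q=0$ and $p=24\log2$. Given several such actions, $\prod F_i$ acts on $\prod X_i\sqcup\prod Y_i$. Both $p$ and $q$ add up under this operation, and a product of separating actions is separating.

Start with the group $\F_4^2\rtimes(C_3\times C_2)$ of order $96$, where $C_3$ acts by scalars and $C_2$ swaps the coordinates. Let $X$ and $Y$ be the coset spaces of the subgroups $\F_4\oplus0$ and $\F_2\oplus\F_2$. Both have $24$ points, and $\iota(x,y)=\log6+\log|F_x\cap F_y|$. The first subgroup has two conjugates, which intersect trivially. The second has three conjugates, which intersect trivially in pairs. A conjugate of the first meets a conjugate of the second in a group of order $2$. Hence
\[
\bi(X,X)=\bi(X,Y)=\log6+\log2,\qquad\bi(Y,Y)=\log6+\tfrac23\log2.
\]
Inflating both orbits by $3$ gives a separating action with orbits of equal size and
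\[
q=-\tfrac13\log2+\tfrac1{12}\theta_3,\qquad p=\tfrac13\log2.
\]

For $d\geq3$, the action of $\Sym(d)\times\Sym(d)$ on $d+d$ points is separating, with $q=2\theta_d$ and $p=0$. Take the product of $72$ copies of the inflated action, $3$ copies of this action with $d=3$, and $8$ copies with $d=4$. Then $p=24\log2$ and
\[
q=-24\log2+6\theta_3+6\theta_3+16\theta_4=0.\qedhere
\]
\end{proof}

\subsection{(P)-closed actions over graphs with cycles}
We use the following construction of C.~Reid and S.~Smith \cite[\S3]{rs}, recalled in \cite[\S3.4]{mar}. Suppose we are given a non-empty finite set $X_a$ for each $a\in E\Gamma$ and, for each $c\in V\Gamma$, a permutation group $G(c)$ on $\bigsqcup_{o(a)=c}X_a$ whose orbits are the sets $X_a$. Then there is a (P)-closed group with quotient $\Gamma$ in which the stabiliser of a lift of $c$ acts on the edges leaving it as $G(c)$, with $X_a$ corresponding to the lifts of $a$.

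\begin{proof}[Proof of Theorem~D]
Let $F,X,Y$ be as in Lemma~\ref{lem:gadget}, and put $n=|X|$ and $\epsilon=12\log2$. Fix a cycle $(a_1,\dots,a_l)$ in $\Gamma$, with $l\geq1$. Call the edges $a_i,\bar a_i$ \emph{inner} and all other edges \emph{outer}. Put $\eta(a)=1$ if $a\in\{\bar a_1,\dots,\bar a_l\}$, and $\eta(a)=0$ otherwise.

At a vertex $c$, let $F$ act diagonally on the disjoint union of one set for each edge $a$ with origin $c$: a copy of $Y$ if $\eta(a)=1$, and a copy of $X$ if $\eta(a)=0$. Then inflate by $3$ each orbit that belongs to an outer edge. This defines the sets $X_a$ and the groups $G(c)$, and hence a (P)-closed action $(G,T)$.

We have $\omega(a)=\omega(\bar a)$ for every edge, the common value being $n$ or $3n$. So all vertex stabilisers have the same left Haar measure, and $G$ is unimodular. We normalise $\mu$ so that $m=1$ on vertices.

Suppose that a ray $(e_i)_{i\geq1}$ satisfies $G_{e_i}\leq G_{e_{i+1}}$ for all $i$. By~(I1), $\pi(e_i)$ is inner for all $i\geq2$. Then $\bar e_2$ and $e_3$ are distinct points of the separating $F$-set $X\sqcup Y$, a contradiction. By Lemma~\ref{lem:dcp} and Theorem~A, $G$ has polynomial double-coset growth.

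For edges $a,b$ with the same origin, Lemma~\ref{lem:gadget} and~(I2) give
\[
\bi(X_a,X_b)=\bi(X,X)-\epsilon\big(\eta(a)+\eta(b)\big)+\begin{cases}\theta_3/n&\text{if $a=b$ is outer,}\\0&\text{otherwise.}\end{cases}
\]
Write $\hat f=\omega f$. Then $\sigma f(c)=\sum_{o(a)=c}\hat f(a)$ and
\[
B(h,g)=\sum_{o(a)=o(b)}\bi(X_a,X_b)\,\hat h(a)\hat g(b).
\]
If $h\in\caH$, the terms $\bi(X,X)$ and $\epsilon\eta(b)$ contribute nothing, since $\sigma h=0$. Thus
\begin{equation}\label{eq:Bex}
B(h,g)=-\epsilon\sum_{i=1}^l\hat h(\bar a_i)\,\sigma g(t(a_i))+\frac{\theta_3}{n}\sum_{a\text{ outer}}\hat h(a)\hat g(a).
\end{equation}

For $g\in\caH$ the first sum vanishes. So the radical of the information form consists of the elements of $\caH$ vanishing on outer edges. It is spanned by the function $r$ with $\hat r(a_i)=1$, $\hat r(\bar a_i)=-1$, and $\hat r=0$ elsewhere. For any vertex $w$, equation~\eqref{eq:Bex} and Lemma~\ref{lem:S}(iii) give
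\[
B(r,f_w)=\epsilon\sum_{i=1}^l\Big(\frac1\chi-\delta_w(t(a_i))\Big)<0,
\]
because $\chi<0$. Proposition~\ref{prop:fail} completes the proof.
\end{proof}

\subsection{A (P$_2$)-closed action over a tree}
The next group is obtained from a universal group of M.~Burger and S.~Mozes~\cite{bm} by requiring a sign of the local permutations to be constant. Groups of this type appear, for instance, in~\cite{tor}.

\begin{proof}[Proof of Theorem~E(i)]
Let $X_1=\Z/4$ and $X_2=\Z/4\times\Z/3$. Let $F^0=D_8\times C_3$, where $D_8$ acts simultaneously on both copies of $\Z/4$ by the maps $u\mapsto\pm u+b$, and $C_3$ translates $\Z/3$. Let $\tau$ fix $X_1$ pointwise and act on $X_2$ by $(u,t)\mapsto(u+2,-t)$. Then $F^0$ has index two in $F=\langle F^0,\tau\rangle$, and both groups have orbits $X_1,X_2$.

Write $x\sim y$ if some element of $F\setminus F^0$ fixes $x$ and $y$. Any two points of $X_1$ are related, and $(u,t)\sim(u',t')$ if and only if $t=t'$. For $x\in X_1$, we have $x\sim(u,t)$ if and only if the reflection fixing $x$ sends $u+2$ to $u$, that is, if and only if $x-u$ is odd.

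Now inflate $X_1$ by $3$ and $X_2$ by $5$, adding the base groups to both $F^0$ and $F$, and keep the same notation. The action of $F^0$ becomes separating, and two points are related if and only if their projections are. So $|X_1|=12$ and $|X_2|=60$, and a point of $X_i$ is related to $N_{ij}$ points of $X_j$ (itself included if $i=j$), where
\[
N=\begin{pmatrix}4\cdot3&6\cdot5\\2\cdot3&4\cdot5\end{pmatrix}=\begin{pmatrix}12&30\\6&20\end{pmatrix}.
\]

Colour the unoriented edges of the $72$-regular tree $T'$ by $X_1\sqcup X_2$, so that each colour occurs once at each vertex. An automorphism induces a permutation of the colours at every vertex. Let $G^0$ consist of the automorphisms whose local permutations all lie in $F^0$. Let $G$ consist of those whose local permutations all lie in one coset of $F^0$ in $F$.

Both groups act on the barycentric subdivision $T$ of $T'$, with quotient a path of length two. They are generated by compact subgroups, hence unimodular. The group $G^0$ is (P)-closed. The group $G$ is (P$_2$)-closed, because the ball of radius $2$ around the midpoint of an edge determines the local permutations at both its endpoints. As $F^0$ is separating, Lemma~\ref{lem:dcp} shows that $G^0$ has the double-coset property, and then so does $G$. For $v\in VT'$, formula~\eqref{eq:chi} gives
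\[
\chi(G,\mu_{G_v})=\chi(G^0,\mu_{G^0_v})=1-72/2=-35.
\]

Since $F^0$ and $F$ have the same orbits, local permutations in one coset of $F^0$, chosen along a geodesic so as to fix the colours of its edges, extend vertex by vertex to an element of $G$ fixing that geodesic. Hence $[G_v:G^0_v]=2$. Call $x\in VT'$ \emph{special} if any two consecutive colours on the geodesic $[v,x]$ are related. Then $[G_{[v,x]}:G^0_{[v,x]}]$ is $2$ if $x$ is special and $1$ otherwise. So $|G_v\cdot x|$ equals $|G_v^0\cdot x|$ in the first case and $2|G_v^0\cdot x|$ in the second. By~\eqref{eq:coset},
\begin{equation}\label{eq:split}
\zeta_{G,G_v,G_v}(s)=2^z\zeta_{G^0,G^0_v,G^0_v}(s)+(1-2^z)\,\Xi(z),
\end{equation}
where $\Xi(z)=\sum_{x\text{ special}}|G_v^0\cdot x|^z$. By Lemma~\ref{lem:markov},
\[
\Xi(z)=1+(12^{1+z},\,60^{1+z})\,(1-M_z)^{-1}\begin{pmatrix}1\\1\end{pmatrix}.
\]
Here $M_z(i,j)$ is the sum of $|F^0_x\cdot y|^z$ over the points $y\in X_j\setminus\{x\}$ with $y\sim x$, for any fixed $x\in X_i$. Since $M_0=N-1$, we have $\det(1-M_0)=10\cdot18-30\cdot6=0$, whereas
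\[
(12,\,60)\operatorname{adj}(1-M_0)\begin{pmatrix}1\\1\end{pmatrix}=(12,\,60)\begin{pmatrix}-18&30\\6&-10\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix}=-96.
\]
So $\Xi$ has a pole at $z=0$, and the last term of~\eqref{eq:split} does not tend to $0$. The first term tends to $-1/35$ by Theorem~B(ii). Thus~\eqref{eq:EP} fails for $G_v$.
\end{proof}

\subsection{A zeta function with a branch point}

\begin{proof}[Proof of Theorem~E(ii)]
Orient the $8$-regular tree $T$ so that four arrows leave each vertex, and number these arrows from $1$ to $4$. Fix $v\in VT$, and let $h\colon VT\to\Z$ vanish at $v$ and increase by $1$ along each arrow. For an orientation-preserving automorphism $g$, let $\varepsilon(g,x)$ be the sign of the permutation that $g$ induces between the arrows leaving $x$ and those leaving $gx$. Let $G$ consist of those $g$ for which $\varepsilon(g,x)$ depends only on $h(x)$. This is a closed subgroup of $\Aut(T)$, since each $g$ shifts $h$ by a constant and $\varepsilon(gg',x)=\varepsilon(g,g'x)\varepsilon(g',x)$.

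Every orientation-preserving isomorphism between two geodesics extends to an automorphism with arbitrarily prescribed signs. Indeed, when one extends it outwards, at most two of the four arrows leaving a vertex already have their images determined. So $(G,T)$ is weakly locally $\infty$-transitive, and $\Gamma$ is a loop with both weights equal to $4$. As in the proof of Theorem~D, $G$ is unimodular.

Let $K=\{g\in G_v:\varepsilon(g,v)=1\}$. If $gv=x$, then $gKg^{-1}$ is the kernel of $\varepsilon(\cdot,x)$ on $G_x$. By the extension property, $\varepsilon(\cdot,v)$ and $\varepsilon(\cdot,x)$ are non-trivial characters of $G_{[v,x]}$, and they coincide if and only if $h(x)=0$. Hence $[K:K\cap gKg^{-1}]$ equals $|G_v\cdot x|$ if $h(x)=0$, and $2|G_v\cdot x|$ otherwise. Therefore
\begin{equation}\label{eq:branch}
\tfrac12\zeta_{G,K,K}(s)=2^z\zeta_{G,G_v,G_v}(s)+(1-2^z)Z(s),\qquad Z(s)=\sum_{h(x)=0}|G_v\cdot x|^z.
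\end{equation}

Put $\alpha=4^{-s}$ and $\beta=3^{-s}$, with $s$ real and large. By Lemma~\ref{lem:markov}, for $|t|=1$ we have the absolutely convergent sum
\begin{align*}
\sum_{x\in VT}|G_v\cdot x|^zt^{h(x)}&=1+(\alpha t,\,\alpha t^{-1})\begin{pmatrix}1-\alpha t&-\beta t^{-1}\\-\beta t&1-\alpha t^{-1}\end{pmatrix}^{-1}\begin{pmatrix}1\\1\end{pmatrix}\\
&=\frac{1-(\alpha-\beta)^2}{1+\alpha^2-\beta^2-\alpha(t+t^{-1})}.
\end{align*}
Taking $t=1$ shows that $\zeta_{G,G_v,G_v}$ is meromorphic on $\C$. It also shows that the series in~\eqref{eq:branch} converge, so the double-coset growth is polynomial. Averaging over the unit circle gives
\[
Z(s)^2=\frac{\big(1-(\alpha-\beta)^2\big)^2}{\big((1-\alpha)^2-\beta^2\big)\big((1+\alpha)^2-\beta^2\big)}.
\]
The right side has a simple pole at the point $s_0\in(0,1)$ where $\alpha+\beta=1$. So it is not the square of a meromorphic function on $\C$. By~\eqref{eq:branch}, $\zeta_{G,K,K}$ has no meromorphic continuation to $\C$.
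\end{proof}

\end{document}
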